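\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reconstruction threshold for mean-field hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the dynamical glass transition of $d$-dimensional hard spheres
in the mean-field model of Mari, Krzakala and Kurchan. When the ambient
torus has $e^{O(d)}$ times the volume of a sphere, the reconstruction
threshold on the tree lies at packing fraction
\[
\varphi_R=2^{-d}\Big[\tfrac12\, d\ln d+d\ln\ln d+O(d)\Big].
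\]
This proves, for the mean-field model, the leading term recently predicted
by Ikeda and Zamponi, and adds the next term. The threshold is far above
the classical replica value $4.8067\,d\,2^{-d}$. On sparse random graphs we
show that, to first order, the same density marks the shattering of the
Gibbs measure and the arrest of the dynamics which deletes and reinserts
spheres.
\end{abstract}

\section{Introduction}

A Markov model on a tree has reconstruction if the states arbitrarily far
from the root retain information about the state of the root. In the
mean-field theory of glasses the onset of reconstruction is identified with
the dynamical glass transition~\cite{MM}, at which the Gibbs measure on the
corresponding random graph is expected to break into exponentially many
clusters. The threshold has been located accurately for several discrete
models, among them colourings~\cite{BVVW,Sly} and independent
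sets~\cite{BST}. For hard spheres, the basic model of a structural glass,
we know of no rigorous result giving even its order of magnitude in high
dimension.

We study the model of Mari, Krzakala and Kurchan~\cite{MKK,MPTZ}. Spheres
of diameter one lie on a $d$-dimensional torus, and each must avoid only
its $k$ or so neighbours in a tree or a random graph. If one sphere
excludes a fraction $p$ of the torus, the packing fraction is
$\varphi=2^{-d}kp$. Classical replica theory puts the dynamical transition
of hard spheres at $\varphi\approx4.8067\,d\,2^{-d}$~\cite{PZ}. Ikeda and
Zamponi~\cite{IZ} recently predicted that it moves to
$(\frac12+o(1))\,2^{-d}d\ln d$ once spheres may hop out of their cages. Our
main result confirms this value in the mean-field model and determines
$2^d\varphi$ at the threshold up to an additive $O(d)$.

\begin{maintheorem}\label{t:main}
Let $S=\ln(1/p)+\frac d2\ln d$ and $a=S/d$. There is an absolute constant
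$C$ such that the following holds whenever $a\ge C$. The hard sphere model
on the $k$-ary tree, or on the Galton--Watson tree with Poisson$(k)$
offspring, has
\begin{align*}
\text{non-reconstruction if}\quad& kp\le S+d\ln a-C(d+\ln a),\\
\text{reconstruction if}\quad& kp\ge S+d\ln a+C(d+\ln a).
\end{align*}
In particular, if $d\to\infty$ and $\ln(1/p)=O(d)$, the threshold is at
\[
\varphi_R=2^{-d}\Big[\tfrac12\, d\ln d+d\ln\ln d+O(d)\Big].
\]
\end{maintheorem}

The hypothesis $a\ge C$ holds in all large dimensions, and in any fixed
dimension once $p$ is small. Our second result, Theorem~\ref{t:graph}
below, shows that on random graphs the decorrelation time of the Glauber
dynamics jumps from linear to exponential at $(1+o(1))\varphi_R$.

\subsection{The Hard Sphere Model}\label{s:model}

Let $\T=\R^d/\Lambda$, where every nonzero vector of the lattice $\Lambda$
has length at least $4$. Integrals and volumes $|\cdot|$ refer to the
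uniform probability measure on $\T$ or on a power of $\T$. We write $\|x\|$
for the distance from $x$ to $0$, and set $B=\{x:\|x\|<1\}$ and $p=|B|$. A
ball of radius $r$ has volume at most $pr^d$, with equality for $r\le2$.
Thus $p\le2^{-d}$. By the Minkowski--Hlawka theorem there are such tori
with $p\ge4^{-d}$ in every dimension.

On a rooted tree, the position $\sigma_\rho$ of the root is uniform on
$\T$. The position of a child is that of its parent plus an independent
increment, uniform on $\T\setminus B$. The number $K$ of children of a
vertex is either the integer $k$ or Poisson with mean $k$. In both cases
\begin{equation}\label{e:offspring}
\E K=k,\qquad \E\,\theta^K\le e^{k(\theta-1)}\quad(\theta\ge0).
\end{equation}

The random graph model has $N$ spheres and $m=\lfloor kN/2\rfloor$
independent constraints. A constraint $e$ consists of a uniform pair
$i_e\ne j_e$ and a uniform shift $s_e\in\T$. The set of packings is
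\[
\Omega=\{x\in\T^N:\ \|x_{i_e}-x_{j_e}-s_e\|\ge1\text{ for all }e\}.
\]
Let $Z=|\Omega|$ and, if $Z>0$, let $\mu$ be the uniform probability
measure on $\Omega$. The shifts are the usual device for excluding
crystals~\cite{MPTZ,MK}; on a tree they can be removed by a change of
variables. A step of the \emph{Glauber dynamics} deletes a uniformly chosen
sphere and reinserts it uniformly among all the positions available to it.

To compare packings, let $\gamma(u)=|B\cap(B+u)|/p$ and define
\[
\Delta(x,y)=\frac1{N^2}\sum_{i,j}\big(1-\gamma(u_i-u_j)\big),
\qquad u=x-y .
\]
Since $2p(1-\gamma(u))$ is the volume of the symmetric difference of $B$
and $B+u$, the function $1-\gamma$ is subadditive. So $\Delta$ is a
pseudometric with values in $[0,1]$ which ignores global translations.
Moving $\delta N$ spheres changes a packing by at most $2\delta$ in this
distance.

\begin{maintheorem}\label{t:graph}
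Let $0<\eps<\frac12$ and $c=\eps^2/250$. Suppose that $a$ is large enough
in terms of $\eps$, and that $N$ is large enough in terms of all the other
parameters. Each of the following conclusions, including $Z>0$, holds with
probability at least $1-p^{\eps/3}$ over the constraints.
\begin{enumerate}[a)]
\item If $kp\le(1-\eps)S$, the Glauber dynamics started from $\mu$
satisfies $\E\Delta(X_0,X_T)\ge1-\eps$ for all $T\ge N\ln(2/\eps)$.

\item If $(1+\eps)S\le kp\le(2-\eps)S$, there are disjoint clusters
$\mathcal C_j\subset\Omega$ with
\[
\mu\Big(\bigcup_j\mathcal C_j\Big)\ge1-e^{-cSN},\qquad
\max_j\mu(\mathcal C_j)\le e^{-cSN},
\]
such that $\Delta<\eps/8$ within a cluster and $\Delta>\eps/3$ between
clusters. Moreover, let $X_0,X_1,\dots$ be any process with all marginals
$\mu$ which moves at most $\eps N/6$ spheres per step. With probability at
least $1-2e^{-cSN/2}$ it has $\Delta(X_0,X_T)<\eps/8$ for all
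$T\le e^{cSN/2}$.
\end{enumerate}
\end{maintheorem}

The following notation is used throughout:
\[
t=kp,\qquad t_*=S+d\ln a,\qquad \err=d+\ln a,\qquad s_*=t_*-6\err .
\]
Thus $e^{-S}$ and $e^{-t_*}$ are the volumes of the balls of radius
$1/\sqrt d$ and $1/(a\sqrt d)$. We always take $a$ large, and $o(\cdot)$
refers to $a\to\infty$, uniformly in $d$ and $\Lambda$. We have
$\ln S\le\err=o(S)$, and both $t_*$ and $s_*$ are $(1+o(1))S$. With
$L=\ln(1/p)$, the bound $d\le2L$ gives $a\le S\le L+L\ln(2L)$. Hence
$p\to0$ and $S=p^{-o(1)}$.

\subsection{The reconstruction problem}

Let $Y_n$ consist of the first $n$ levels of the tree together with the
positions on level $n$. For $n\ge1$ the law of $\sigma_\rho$ given $Y_n$
has a density, which we call $f_n$. The model has
\emph{non-reconstruction} if
\[
\E\int|f_n(x)-1|\,dx\to0\qquad\text{as }n\to\infty,
\]
and \emph{reconstruction} otherwise. An observer can discard children,
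deterministically or by independent thinning. Reconstruction at one value
of $k$ therefore implies it at all larger values, and there is a single
threshold.

\subsection{Related Work}

The model was introduced and simulated in~\cite{MKK}. M\'ezard, Parisi,
Tarzia and Zamponi~\cite{MPTZ} derived its cavity equations and studied
them numerically and through Gaussian and delta approximations. The case
$d=1$ is the continuous colouring problem, treated by the cavity method
in~\cite{CLR}. The stability condition computed in~\cite{MPTZ} is the
Kesten--Stigum bound~\cite{KS}. Since all nontrivial eigenvalues of the
channel have modulus at most $p/(1-p)$, that bound gives reconstruction
only when $kp>(1-p)^2/p$, which is exponentially large in $d$.

The closest work is that of Ikeda and Zamponi~\cite{IZ}. They obtain the
leading term $2^{-d-1}d\ln d$ from a non-rigorous replica calculation in
which a particle may be bound to its copies in only some of the replicas.
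They also give a heuristic explanation: above this density a vacated cage
is refilled sooner than a sphere is inserted elsewhere. The same
competition accounts for $t_*$. A cage has volume about $e^{-t_*}$, while
the other holes left by the neighbours of a sphere have expected total
volume about $e^{-t}$.

Our proof of non-reconstruction compares the entropy of a posterior with a
quadratic quantity, its overlap. One estimate is effective until little
information remains, and a second, linearized estimate takes over from
there. Such a division into two regimes was used for colourings and for the
hardcore model in~\cite{Sly,BST}. We combine the two estimates into a
strong data processing inequality, which yields non-reconstruction as
in~\cite{FK,GP}.

The reconstruction bound needs a different argument, because no position is
ever determined exactly. We show that a small error in the positions of the
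children leads to an error which is no larger for the parent. As in the
theory of posterior contraction~\cite{GGV}, the tool is the Hellinger
affinity. The volume of a cage is bounded with \v Sid\'ak's
inequality~\cite{Sidak}.

\subsubsection*{Replica Symmetry Breaking and Finding Dense Packings}

Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} constructed random
packings of $\R^d$ with density $(\frac12-o(1))\,2^{-d}d\ln d$. They noted
that this is half the largest density predicted for amorphous
packings~\cite{PZ}. (Denser lattice packings have since been found by
Klartag~\cite{Klartag}.) For colourings of random graphs a similar factor
of two separates shattering from satisfiability~\cite{AC}.
Theorem~\ref{t:graph} shows that mean-field packings exist up to
$(1-o(1))\,2^{-d}d\ln d$ and are shattered from the density of~\cite{CJMS}
onwards. Its proof uses planting as in~\cite{AC}. The passage from a gap in
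the distances around a typical configuration to a decomposition into
clusters is in the spirit of~\cite{AMS,ElAlaoui}.

\subsubsection*{Glauber Dynamics for hard spheres}

In Euclidean space, G\"obel, Jenssen, Michelen, Pappik, Perkins and
Schiller~\cite{GJMPPS} showed that a Markov chain samples hard spheres
efficiently at densities of order $d\,2^{-d}$. Langevin dynamics is
predicted to arrest at that order. Ikeda and Zamponi conjecture that
dynamics with insertions and deletions arrests only at $2^{-d-1}d\ln d$.
Theorem~\ref{t:graph} proves the mean-field counterpart of their
conjecture, in which a deleted sphere is reinserted with no memory of its
position. The Euclidean conjecture itself is not settled here.

\section{Proof of Theorem~\ref{t:main}}

We first collect the geometric facts about $\gamma$. Comparison with an
integral over $\R^d$ gives, for $\beta>0$,
\begin{equation}\label{e:expint}
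\int e^{-\beta S\sqrt d\,\|u\|}\,du\le\frac{p\,d!}{(\beta S\sqrt d)^d}
\le\beta^{-d}e^{-t_*}.
\end{equation}
Note also that $\gamma$ is continuous and even, and that $\int\gamma=p$.

\begin{lemma}\label{l:gamma}
The function $\gamma$ has the following properties.
\begin{enumerate}[a)]
\item $\frac14\min(1,\sqrt d\|u\|)\le1-\gamma(u)\le\sqrt d\|u\|$ and
$\gamma(u)\le e^{-d\|u\|^2/8}$.
\item If $S/2\le s\le1.1S$, then
\[
\int_{\|u\|\le1/\sqrt d}e^{s\gamma}\le8^de^{s-t_*},\qquad
\int_{\|u\|>1/\sqrt d}(e^{s\gamma}-1)\le p^{1/10}.
\]
\item If $0\le f\le e^Sa^{-d}$ and $\int f\le1$, then
$\gamma*f\le a^{-1/2}+e^{-a/8}=o(1)$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\|u\|$. If $r\ge2$ then $\gamma(u)=0$. Otherwise exactly one lift of
$u$ has length less than $2$, and $B\cap(B+u)$ is a Euclidean lens. The
lens lies in a ball of radius $\sqrt{1-r^2/4}$, which gives the last bound
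in a). It is the union of two caps, so
\[
1-\gamma(u)=c_d\int_{-r/2}^{r/2}(1-x^2)^{(d-1)/2}\,dx,\qquad
\sqrt{\frac d{2\pi}}\le c_d=\frac{V_{d-1}}{V_d}\le\sqrt{\frac{d+1}{2\pi}},
\]
where $V_d$ is the Lebesgue volume of the unit ball. The integrand is at
most $1$, and is at least $3/4$ when $r\le1/\sqrt d$. Together with
monotonicity in $r$, this proves a).

The first bound in b) follows from a) and~(\ref{e:expint}) with
$\beta=1/8$. For the second, let $B'$ be the ball of radius $\sqrt{a/d}$
about $0$. Then
\begin{equation}\label{e:Bprime}
|B'|\le a^{d/2}e^{-S},\qquad \gamma\le e^{-a/8}\text{ outside }B'.
\end{equation}
Since $\gamma\le3/4$ when $\|u\|>1/\sqrt d$, the part of the integral
inside $B'$ is at most $a^{d/2}e^{-S+0.825S}\le e^{-S/6}\le p^{1/6}$.
Outside $B'$ we have $s\gamma\le1.1\,dae^{-a/8}=o(d)$. That part is
therefore at most $e^{o(d)}\int s\gamma=p^{1-o(1)}$. This proves b). Part
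c) follows from~(\ref{e:Bprime}).
\end{proof}

\subsubsection*{Entropy and overlap}

For a probability density $f$ on $\T$ define the entropy
$D(f)=\int f\ln f$ and the \emph{overlap}
\[
Q(f)=\iint\gamma(x-y)f(x)f(y)\,dx\,dy-p
=\frac1p\int\Big(\int_{x+B}(f-1)\Big)^2dx .
\]
Part d) of the next proposition is needed only in Section~\ref{s:graph}.

\begin{proposition}\label{p:entropy}
For every probability density $f$,
\begin{enumerate}[a)]
\item $Q(f)\le(D(f)+2S^{-3})/s_*$;
\item $Q(f)\le D(f)\,(8p+2D(f))$;
\item $Q(f)\le D(f)/(s_*-1)$;
\item $D(f)\ge S\sqrt{Q(f)+p}-o(S)$, uniformly in $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:gamma}b),
\[
\ln\int e^{s_*\gamma}\le\int(e^{s_*\gamma}-1)
\le8^de^{-6\err}+p^{1/10}\le2S^{-3}.
\]
The variational formula for entropy then gives
$s_*\int\gamma(x-y)f(x)\,dx\le D(f)+2S^{-3}$ for each $y$. Integrating
against $f(y)$ proves a).

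For b), let $H=\int(\sqrt f-1)^2$ and recall that $H\le D(f)$. By
Cauchy--Schwarz and the inequality $(\sqrt f+1)^2\le8+2(\sqrt f-1)^2$,
\[
\Big(\int_{x+B}(f-1)\Big)^2\le(8p+2H)\int_{x+B}(\sqrt f-1)^2 .
\]
Integrating in $x$ and dividing by $p$ gives $Q(f)\le H(8p+2H)$.

If $D(f)\ge2s_*S^{-3}$, then a) gives $Q(f)\le D(f)(1+1/s_*)/s_*$, which
implies c). Otherwise $8p+2D(f)\le8p+6S^{-2}\le1/s_*$, and c) follows from
b).

For d), let $w$ be the mass of $f$ on the set $\{f>e^Sa^{-d}\}$. Then
$D(f)\ge w(S-d\ln a)-1=wS-o(S)$. Lemma~\ref{l:gamma}c), applied to the
restriction of $f$ to the complementary set, gives $Q(f)+p\le w^2+o(1)$.
\end{proof}

\begin{proposition}\label{p:nonrec}
If $t\le t_*-7\err$, the model has non-reconstruction.
\end{proposition}

\begin{proof}
Let $I_n=\E D(f_n)$ be the mutual information between $\sigma_\rho$ and
$Y_n$. The number of children is independent of $\sigma_\rho$, and given
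both, the observations in the subtrees of the children are independent. So
$I_{n+1}$ is at most $k$ times the information about $\sigma_\rho$ carried
by one subtree. In particular $I_1\le-k\ln(1-p)<\infty$.

For $n\ge1$, if a subtree gives its own root the posterior $f_n$, then it
gives $\sigma_\rho$ the posterior
\[
g(x)=\frac{1-\int_{x+B}f_n}{1-p}=1-\frac{\int_{x+B}(f_n-1)}{1-p}.
\]
We have $D(g)\le\int(g-1)^2=pQ(f_n)/(1-p)^2$.
Proposition~\ref{p:entropy}c) yields
\[
I_{n+1}\le\frac{t}{(1-p)^2(s_*-1)}\,I_n\le\frac{s_*-\err}{s_*-2}\,I_n .
\]
As $\err>2$, we get $I_n\to0$, and Pinsker's inequality finishes the proof.
\end{proof}

\subsubsection*{Volume of a cage}

We use \v Sid\'ak's inequality~\cite{Sidak}: if $(G_1,\dots,G_j)$ is any
centred Gaussian vector and $h_i\ge0$, then
$\p(|G_i|\le h_i\text{ for all }i)\ge\prod_i\p(|G_i|\le h_i)$. The next
lemma is stated for several spheres so that it also applies to the random
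graph.

\begin{lemma}\label{l:cage}
Let $W_1,\dots,W_m$ be independent and uniform on $\T\setminus B$. For each
$e\le m$ let $\ell_e:\T^N\to\T$ be a map of the form $u\mapsto u_i$ or
$u\mapsto u_i-u_j$. Let $V$ be the volume of
\[
\Big\{u\in\T^N:\ \|u_i\|\le\frac1{a\sqrt d}\text{ for all }i,\ \
\|W_e-\ell_e(u)\|\ge1\text{ for all }e\Big\}.
\]
There is an absolute constant $C_1$ such that
\[
\E V^{-1/2}\le e^{N(t_*+d)/2}\,(1+C_1p/a)^m .
\]
\end{lemma}

\begin{proof}
Call $e$ close if $h_e=\|W_e\|-1<1$. For such $e$ let $\nu_e$ be the unit
vector along the shortest lift of $W_e$. Consider the set
$\mathcal P\subset(\R^d)^N$ on which every coordinate has modulus at most
$1/S$ and $|\langle\ell_e(u),\nu_e\rangle|\le h_e$ for every close $e$. On
$\mathcal P$ each $u_i$ has length at most $\sqrt d/S=1/(a\sqrt d)$, so
each $\ell_e(u)$ has length at most $1$. All lifts of $W_e$ have length at
least $2$, apart from the shortest one when $e$ is close. Hence
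$\mathcal P$ projects injectively into the set in the lemma.

Let $\psi(y)$ be the probability that a standard Gaussian has modulus at
most $y$. Give the coordinates of $u$ independent $\mathcal N(0,S^{-2})$
laws. By \v Sid\'ak's inequality $\mathcal P$ has probability at least
$(2/3)^{Nd}\prod_{e\text{ close}}\psi(Sh_e/2)$. The Gaussian density is at
most $(S^2/2\pi)^{Nd/2}$. Volume on $\T$ is $p/V_d$ times Lebesgue measure,
and $V_d\le(2\pi e/d)^{d/2}$. Therefore
\[
V\ge\bigg[p\Big(\frac{2\sqrt d}{3\sqrt e\,S}\Big)^d\bigg]^N
\prod_{e\text{ close}}\psi(Sh_e/2)
\ge e^{-N(t_*+d)}\prod_{e\text{ close}}\psi(Sh_e/2).
\]
The $h_e$ are independent, with density
$pd(1+h)^{d-1}/(1-p)\le2pd\,e^{dh}$ on $[0,1]$. So each $e$ contributes to
the bound on $\E V^{-1/2}$ a factor of at most
\[
1+\frac{4p}a\int_0^\infty\big(\psi(y)^{-1/2}-1\big)e^{2y/a}\,dy .
\]
The integral is bounded uniformly in $a\ge1$, because $\psi(y)$ is of order
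$y$ near $0$ and $1-\psi(y)\le e^{-y^2/2}$.
\end{proof}

\subsubsection*{Error of a posterior sample}

Given $Y_n$, let $\sigma'$ be an independent sample from the posterior, and
let $\xi_n=\sigma'-\sigma_\rho$. Thus $\xi_0=0$. By translation invariance
$\xi_n$ is independent of $\sigma_\rho$.

The Hellinger affinity of two laws $P,P'$ is $\int\sqrt{dP\,dP'}$. It is
multiplicative over products, and does not decrease when the same
randomized map is applied to both laws. Let $\mathcal A_n(u)$ be the
affinity between the laws of $Y_n$ given $\sigma_\rho=x$ and given
$\sigma_\rho=x+u$. It does not depend on $x$, and for $n\ge1$ it equals
$\E\sqrt{f_n(x)f_n(x+u)}$ by Bayes' rule.

\begin{lemma}\label{l:replica}
There is an absolute constant $C_2$ such that, for $t\le2S$, $n\ge1$ and
$r>0$,
\[
\p(\|\xi_n\|>r)\le4e^{-3\err}
+e^{t_*+C_2\err}\int_{\|u\|>r}\mathcal A_n(u)\,du .
\]
\end{lemma}

\begin{proof}
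Let $C_2=4C_1+10$ and $M=e^{t_*+C_2\err}$. The posterior $f_1$ is uniform
on the set of positions allowed by the children. So
$f_1(\sigma_\rho)\le1/V$, where $V$ is as in Lemma~\ref{l:cage} with $N=1$
and $m=K$. By that lemma and~(\ref{e:offspring}),
\[
\E f_1(\sigma_\rho)^{1/2}\le e^{(t_*+d)/2+2C_1d}.
\]
Markov's inequality gives
$\p(f_1(\sigma_\rho)>Me^{-3\err})\le e^{-3\err}$.

Given $Y_1$ and $Y_n$, the root has density $f_1$. Hence
$\E[f_n(\sigma_\rho)/f_1(\sigma_\rho)]\le1$. A second use of Markov's
inequality gives $\p(f_n(\sigma_\rho)>M)\le2e^{-3\err}$, and the same bound
holds for $\sigma'$.

Finally, given $Y_n$ the pair $(\sigma_\rho,\sigma')$ has density
$f_n(x)f_n(x')$. Where both factors are at most $M$, this is at most
$M\sqrt{f_n(x)f_n(x')}$. Take expectations and integrate over
$\|x'-x\|>r$.
\end{proof}

The next lemma goes in the other direction, from a bound on the error to a
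bound on the affinity one level higher.

\begin{lemma}\label{l:affinity}
Let $1/a\le\delta\le1$ and $r=\delta/\sqrt d$. Suppose that
$\p(\|\xi_n\|>r)\le a^{-2}$. Then $\mathcal A_{n+1}\le e^{-tG}$ for a
function $G$ on $\T$ such that
\begin{enumerate}[a)]
\item $G(ju)\le j^2G(u)$ for every positive integer $j$;
\item $G(u)\ge1-\gamma(u)-32\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(y)=\sqrt{\p(y-\xi_n\notin B)}$ and
\[
G(u)=\frac1{2p}\int\big(w(y)-w(y-u)\big)^2dy .
\]
For each child, draw a sample from its posterior given the observations in
its own subtree. Given $K$ and $\sigma_\rho=x$, these samples are
independent with density $w(\cdot-x)^2/(1-p)$. The affinity of two such
densities, shifted by $u$, is $1-pG(u)/(1-p)\le1-pG(u)$. So
$\mathcal A_{n+1}(u)\le e^{-tG(u)}$ by~(\ref{e:offspring}). Part a) is the
triangle inequality in $L^2(\T)$.

For b), compare $w$ with $w_0=\one_{\T\setminus B}$, for which the
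expression defining $G$ equals $1-\gamma(u)$. Both functions take values in
$[0,1]$, so
\[
G(u)\ge1-\gamma(u)-\frac2p\int|w-w_0| .
\]
Since $\int w^2=1-p$, we have
$\int_{\T\setminus B}(1-w)\le\int_{\T\setminus B}(1-w^2)=\int_Bw^2
\le\int_Bw$. Thus $\int|w-w_0|\le2\int_Bw$, and it remains to show that
$p^{-1}\int_Bw\le8\delta$.

Write a uniform point of $B$ as $(1-b)\Theta$. Here $\Theta$ is uniform on
the unit sphere, and the independent depth $b\in[0,1]$ has density at most
$d$. Fix a vector $v$ of length at most $r$. If $(1-b)\Theta-v\notin B$,
then expanding its squared length gives
$2|\langle\Theta,v\rangle|\ge b-r^2$. We have
$\E\langle\Theta,v\rangle^4\le3r^4/d^2$. So for $b>r^2$ this event has
probability at most $48r^4d^{-2}(b-r^2)^{-4}$. Applying Jensen's inequality
to the average over $\Theta$,
\begin{align*}
\frac1p\int_Bw
&\le\frac1a+dr^2+d\int_0^\infty\min\Big(1,\frac{7r^2}{d\,z^2}\Big)dz\\
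&=\frac1a+\delta^2+2\sqrt7\,\delta\le8\delta .\qedhere
\end{align*}
\end{proof}

Together the two lemmas close the recursion.

\begin{theorem}\label{t:recursion}
There are absolute constants $A$ and $C_3$ such that, if
$t_*+C_3\err\le t\le1.1S$, then for all $n\ge0$,
\[
\p\Big(\|\xi_n\|>\frac{A\err}{S\sqrt d}\Big)\le a^{-2}.
\]
\end{theorem}

\begin{proof}
Let $\delta=A\err/S$ and $r=\delta/\sqrt d$, where $A\ge1$ is chosen below.
Then $\delta\ge1/a$, and $512\delta\le1$ for large $a$. Also
$A\err\le t\delta\le1.1A\err$. The claim is trivial for $n=0$. Assume it
for $n$, and take $G$ from Lemma~\ref{l:affinity}. We split
$\int_{\|u\|>r}e^{-tG(u)}du$ according to the value of $y=\sqrt d\|u\|$.

\emph{The range $\delta<y\le256\delta$.} Let
$j=\lceil256\delta/y\rceil\le256$, so that
$\sqrt d\|ju\|=jy\in[256\delta,512\delta]$. Lemmas~\ref{l:gamma}a)
and~\ref{l:affinity} give $G(ju)\ge64\delta-32\delta$, and hence
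$G(u)\ge\delta/2048$. The range has volume at most
\[
p(256r)^d=(256A\err/d)^de^{-t_*}\le(256A)^de^{\err-t_*}.
\]
It therefore contributes at most
$\exp\big(-t_*+(1+\ln(256A)-A/2048)\err\big)$.

\emph{The range $256\delta<y\le1$.} Here
$G(u)\ge y/4-32\delta\ge16\delta+y/16$. By~(\ref{e:expint}) the
contribution is at most $16^de^{-t_*-16A\err}$.

\emph{The range $y>1$.} By Lemmas~\ref{l:affinity}b) and~\ref{l:gamma}b)
the contribution is at most
\[
e^{-t+32t\delta}\int_{y>1}e^{t\gamma}\le2e^{-t+36A\err}.
\]

Choose $A$ large in terms of $C_2$, and then let $C_3=36A+C_2+4$. Each of
the three contributions is now at most $e^{-t_*-(C_2+3)\err}$.
Lemma~\ref{l:replica} gives
$\p(\|\xi_{n+1}\|>r)\le7e^{-3\err}\le7a^{-3}\le a^{-2}$.
\end{proof}

Under the hypothesis of Theorem~\ref{t:recursion}, every $n\ge1$ satisfies
\[
1-a^{-2}\le\p(\xi_n\in B)=\E\int f_n(x)\int_{x+B}f_n(y)\,dy\,dx
\le p+\E\int|f_n-1| ,
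\]
so the model has reconstruction. There is an integer $k$ with
$t_*+C_3\err\le kp\le t_*+C_3\err+1\le1.1S$. By monotonicity in $k$,
reconstruction holds whenever $t\ge t_*+(C_3+1)\err$. With
Proposition~\ref{p:nonrec}, this proves the two bounds of
Theorem~\ref{t:main}. If $\ln(1/p)=O(d)$ then $a=\frac12\ln d+O(1)$, which
gives the formula for $\varphi_R$. \qed

\section{Proof of Theorem~\ref{t:graph}}\label{s:graph}

Throughout this section $t\le(2-\eps)S$. Averaging over the shifts gives
$\E Z=(1-p)^m$. We first show that $Z$ is rarely much smaller than its
mean.

We use the limit theorem for degenerate
$U$-statistics~\cite[Section 5.5.2]{Serfling}. Let $u_1,u_2,\dots$ be
i.i.d., and let $h$ be a bounded symmetric kernel with $\E h(x,u_1)=0$ for
all $x$. Then
\[
U_N=\frac2{N-1}\sum_{j<i\le N}h(u_i,u_j)\ \longrightarrow\
U=\sum_l\lambda_l(G_l^2-1)
\]
in distribution, where the $\lambda_l$ are the eigenvalues of $h$ and the
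$G_l$ are independent standard Gaussians. We also need exponential moments
of $U_N$ bounded uniformly in $N$. Estimates of that kind are familiar from
work on propagation of chaos, for instance~\cite{JW}. We derive the one we
need from Proposition~\ref{p:entropy}c).

\begin{lemma}\label{l:second}
For large $N$ we have $\p(Z<\frac12\E Z)\le\sqrt p$.
\end{lemma}

\begin{proof}
Take the $u_i$ uniform on $\T$ and $h(x,y)=\gamma(x-y)-p$. Two
configurations which differ by $u$ both satisfy a random constraint with
probability $(1-p)^2+pU_N/N$. Hence
\[
\frac{\E Z^2}{(\E Z)^2}\le\E e^{\theta_NU_N},\qquad
\theta_N=\frac{mp}{N(1-p)^2}\to\theta=\frac t{2(1-p)^2}.
\]
For large $a$ we have $\theta<s_*-1$. Choose $\kappa>0$ with
$\theta'=(s_*-1)/(1+\kappa)>\theta$.

We claim that $\E e^{\theta'U_N}\le e^{\theta'/\kappa}$ for all $N\ge2$.
Let $P$ be the law on $\T^N$ with density proportional to
$e^{\theta'U_N}$. Let $g_i$ be the conditional density under $P$ of $u_i$
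given $u_1,\dots,u_{i-1}$. By the chain rule for entropy,
\begin{equation}\label{e:gibbs}
\ln\E e^{\theta'U_N}=\theta'\,\E_PU_N-H,\qquad H=\sum_i\E_PD(g_i).
\end{equation}
The vectors $\phi(x)=p^{-1/2}(\one_{x+B}-p)$ in $L^2(\T)$ have norm at most
$1$ and satisfy $\langle\phi(x),\phi(y)\rangle=h(x,y)$. Put
$\alpha_i=\int\phi(x)g_i(x)\,dx$, so that $\|\alpha_i\|_2^2=Q(g_i)$. Under
$P$ the sums $R_i=\sum_{j\le i}(\phi(u_j)-\alpha_j)$ form a martingale with
$\E_P\|R_i\|_2^2\le i$. Therefore
\begin{align*}
\frac{N-1}2\,\E_PU_N
&=\E_P\sum_{j<i}\langle\alpha_j,\alpha_i\rangle
+\E_P\sum_i\langle R_{i-1},\alpha_i\rangle\\
&\le\frac{(1+\kappa)(N-1)}2\sum_i\E_PQ(g_i)
+\sum_i\frac{i-1}{2\kappa(N-1)} .
\end{align*}
By Proposition~\ref{p:entropy}c) this gives
$\E_PU_N\le H/\theta'+1/\kappa$. The claim follows from~(\ref{e:gibbs}).

The variables $e^{\theta_NU_N}$ are thus uniformly integrable. The nonzero
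$\lambda_l$ are Fourier coefficients of $\gamma=p^{-1}\one_B*\one_B$, so
they lie in $[0,p]$ and $\sum_l\lambda_l^2\le\int\gamma^2\le p$. Since
$\theta p\le1/4$,
\[
\lim_N\E e^{\theta_NU_N}
=\prod_l\frac{e^{-\theta\lambda_l}}{\sqrt{1-2\theta\lambda_l}}
\le e^{2\theta^2p}\le1+p^{1-o(1)} .
\]
Chebyshev's inequality completes the proof.
\end{proof}

Let $\p^*$ be the planted law of a packing $x$ and the constraints. Under
it, $x$ is uniform on $\T^N$, the pairs $(i_e,j_e)$ are uniform, and the
$W_e=x_{i_e}-x_{j_e}-s_e$ are uniform on $\T\setminus B$, all
independently. For an event $\mathcal B$ depending on $x$ and the
constraints, $\p^*(\mathcal B)=\E[Z\mu(\mathcal B)]/\E Z$. Hence
\begin{equation}\label{e:plant}
\E\big[\mu(\mathcal B)\,;\,Z\ge\tfrac12\E Z\big]\le2\,\p^*(\mathcal B).
\end{equation}

\subsubsection*{Decorrelation below the threshold}

Suppose that $t\le(1-\eps)S$. Let $\mathcal B_i$ be the event that, with
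the other spheres fixed, the positions available to sphere $i$ have volume
less than $v=a^de^{-S}$. Condition on the pairs, and let $K_i$ be the
number of constraints involving $i$. The volume of $\Omega\cap\mathcal B_i$
is at most $v$ times the volume of the configurations of the other spheres
which satisfy the remaining constraints. That volume has mean
$(1-p)^{m-K_i}$. Since $K_i$ is binomial with parameters $m$ and $2/N$,
\[
\p^*(\mathcal B_i)\le v\,\E(1-p)^{-K_i}\le v\,e^{t/(1-p)}
\le e^{-\eps S/2}\le p^{\eps/2}.
\]
By Lemma~\ref{l:second}, (\ref{e:plant}) and Markov's inequality, we have
$Z>0$ and $N^{-1}\sum_i\mu(\mathcal B_i)\le\eps/8$, except with probability
at most $\sqrt p+16p^{\eps/2}/\eps\le p^{\eps/3}$. Fix such constraints.

Condition on the sequence of spheres which the dynamics selects. Every
$X_\tau$ still has law $\mu$. Let $u=X_0-X_T$ and $i\ne j$, and consider
the last step up to time $T$ at which one of $i,j$ is selected, say $i$.
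After this step $u_i-u_j$ is determined. Unless $\mathcal B_i$ holds just
before the step, the new position has conditional density at most
$e^Sa^{-d}$ given the past. In that case the conditional mean of
$\gamma(u_i-u_j)$ is $o(1)$, by Lemma~\ref{l:gamma}c). The probability that
neither sphere is ever selected is at most $e^{-2T/N}$. Averaging over $i$
and $j$, for $T\ge N\ln(2/\eps)$ we obtain
\[
1-\E\Delta(X_0,X_T)\le\frac1N+e^{-2T/N}
+\frac2N\sum_i\mu(\mathcal B_i)+o(1)\le\eps .
\]
This proves part a).

\subsubsection*{Clusters above the threshold}

Now suppose that $t\ge(1+\eps)S$. For a closed interval $J\subset[0,1]$,
let $Z_J(x)$ be the volume of $\{y\in\Omega:\Delta(x,y)\in J\}$.

\begin{lemma}\label{l:annealed}
We have
\[
\limsup_{N\to\infty}\frac1{SN}\ln\E^*Z_J(x)
\le-1-\min_{z\in J}\frac{z(\eps-z)}2+o(1).
\]
\end{lemma}

\begin{proof}
Under $\p^*$, the configuration $x-u$ violates a constraint on the pair
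$(i,j)$ with probability $p(1-\gamma(u_i-u_j))/(1-p)$. Hence
\[
\E^*Z_J(x)\le\int_{\Delta(u,0)\in J}e^{-mp\,\Delta(u,0)}\,du .
\]
If $\pi$ is the empirical measure of $u_1,\dots,u_N$, then
$\Delta(u,0)=1-\iint\gamma(v-v')\,d\pi(v)\,d\pi(v')$. This is a weakly
continuous function of $\pi$. By Sanov's
theorem~\cite[Theorem 6.2.10]{DZ}, a weakly closed set $\mathcal F$ of
probability measures satisfies
\[
\limsup_N N^{-1}\ln|\{u:\pi\in\mathcal F\}|
\le-\inf\{D(f):f\,dx\in\mathcal F\}.
\]
Cut $J$ into short closed intervals and apply this bound to each of them.
With Proposition~\ref{p:entropy}d) we get
\[
\limsup_N\frac1N\ln\E^*Z_J(x)
\le\max_{z\in J}\Big(-\frac{tz}2-S\sqrt{1-z}\Big)+o(S).
\]
The lemma follows because $\sqrt{1-z}\ge1-z/2-z^2/2$ on $[0,1]$.
\end{proof}

Let $J_1=[0,\eps/8]$ and $J_2=[\eps/10,\eps/2]$. The minimum in
Lemma~\ref{l:annealed} is $0$ for $J_1$, and is at least $\eps^2/25=10c$
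for $J_2$. So for large $a$ and $N$,
\[
\E^*Z_{J_1}(x)\le e^{-(1-2c)SN},\qquad \E^*Z_{J_2}(x)\le e^{-(1+8c)SN}.
\]
The \emph{cage} of $x$ is the set of $y\in\Omega$ with
$\|x_i-y_i\|\le1/(a\sqrt d)$ for all $i$. Each such $y$ has
$\Delta(x,y)\le2/a$ by Lemma~\ref{l:gamma}a). By Lemma~\ref{l:cage}, the
volume $V(x)$ of the cage satisfies $\E^*V(x)^{-1/2}\le e^{(1/2+o(1))SN}$.

Call $x\in\Omega$ \emph{good} if
\[
Z_{J_1}(x)\le e^{-(1-4c)SN}\qquad\text{and}\qquad
Z_{J_2}(x)\le e^{-(1+6c)SN}<V(x).
\]
By Markov's inequality, each of these three inequalities fails with
$\p^*$-probability at most $e^{-2cSN}$. By Lemma~\ref{l:second}
and~(\ref{e:plant}), we have $Z\ge\frac12\E Z$ and
$\mu(\text{good})\ge1-e^{-cSN}$, except with probability at most
$\sqrt p+6e^{-cSN}\le p^{\eps/3}$. Fix such constraints.

No two good packings $x,x'$ have $\Delta(x,x')\in[\eps/8,\eps/3]$. If they
did, every $y$ in the cage of $x$ would have $\Delta(x',y)\in J_2$. This
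would give $Z_{J_2}(x')\ge V(x)$, contrary to the definition. Since
$2\cdot\eps/8<\eps/3$, the relation $\Delta<\eps/8$ is therefore an
equivalence relation on good packings. Let the clusters $\mathcal C_j$ be
its classes. They have the required diameter and separation, and by
compactness there are finitely many. The cluster of $x$ has measure at most
\[
\frac{Z_{J_1}(x)}Z\le2e^{-(1-4c)SN}(1-p)^{-m}
\le2\exp\Big(-\Big(1-4c-\frac{1-\eps/2}{1-p}\Big)SN\Big)\le e^{-cSN}.
\]

Finally, take a process as in part b). By a union bound, with probability
at least $1-2e^{-cSN/2}$ the packing $X_T$ is good for all
$T\le e^{cSN/2}$. Consecutive packings are at distance at most $\eps/3$, so
on this event they all lie in the same cluster. This proves part b), and
with it Theorem~\ref{t:graph}. \qed

\begin{thebibliography}{99}

\bibitem{AC} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from
phase transitions. In {\em Proc.\ 49th FOCS}, 2008.

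\bibitem{BST} N.~Bhatnagar, A.~Sly and P.~Tetali. Reconstruction threshold
for the hardcore model. arXiv:1004.3531, 2010.

\bibitem{BVVW} N.~Bhatnagar, J.~Vera, E.~Vigoda and D.~Weitz.
Reconstruction for colorings on trees. {\em SIAM J. Discrete Math.} 25,
2011.

\bibitem{CJMS} M.~Campos, M.~Jenssen, M.~Michelen and J.~Sahasrabudhe. A
new lower bound for sphere packing. arXiv:2312.10026, 2023.

\bibitem{CLR} A.~G. Cavaliere, T.~Lesieur and F.~Ricci-Tersenghi.
Optimization of the dynamic transition in the continuous coloring problem.
arXiv:2109.13645, 2021.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. {\em Large Deviations Techniques and
Applications}, second edition. Springer, 1998.

\bibitem{ElAlaoui} A.~El Alaoui. Near-optimal shattering in the Ising pure
$p$-spin and rarity of solutions returned by stable algorithms.
arXiv:2412.03511, 2024.

\bibitem{AMS} A.~El Alaoui, A.~Montanari and M.~Sellke. Shattering in pure
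spherical spin glasses. arXiv:2307.04659, 2023.

\bibitem{FK} M.~Formentin and C.~K\"ulske. A symmetric entropy bound on the
non-reconstruction regime of Markov chains on Galton--Watson trees. {\em
Electron. Commun. Probab.} 14, 2009.

\bibitem{GGV} S.~Ghosal, J.~K. Ghosh and A.~W. van der Vaart. Convergence
rates of posterior distributions. {\em Ann. Statist.} 28, 2000.

\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins
and L.~Schiller. Uniqueness, analyticity and mixing for Gibbs point
processes via spectral gaps. arXiv:2606.28009, 2026.

\bibitem{GP} Y.~Gu and Y.~Polyanskiy. Non-linear log-Sobolev inequalities
for the Potts semigroup and applications to reconstruction problems.
arXiv:2005.05444, 2020.

\bibitem{IZ} H.~Ikeda and F.~Zamponi. High-dimensional theory of the glass
transition revisited: hopping and local defects. arXiv:2607.26793, 2026.

\bibitem{JW} P.-E. Jabin and Z.~Wang. Quantitative estimates of propagation
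of chaos for stochastic systems with $W^{-1,\infty}$ kernels. {\em Invent.
Math.} 214, 2018.

\bibitem{KS} H.~Kesten and B.~P. Stigum. Additional limit theorems for
indecomposable multidimensional Galton--Watson processes. {\em Ann. Math.
Statist.} 37, 1966.

\bibitem{Klartag} B.~Klartag. Lattice packing of spheres in high dimensions
using a stochastically evolving ellipsoid. arXiv:2504.05042, 2025.

\bibitem{MKK} R.~Mari, F.~Krzakala and J.~Kurchan. Jamming versus glass
transitions. {\em Phys. Rev. Lett.} 103, 025701, 2009.

\bibitem{MK} R.~Mari and J.~Kurchan. Dynamical transition of glasses: from
exact to approximate. {\em J. Chem. Phys.} 135, 124504, 2011.

\bibitem{MM} M.~M\'ezard and A.~Montanari. Reconstruction on trees and spin
glass transition. {\em J. Stat. Phys.} 124, 2006.

\bibitem{MPTZ} M.~M\'ezard, G.~Parisi, M.~Tarzia and F.~Zamponi. On the
solution of a `solvable' model of an ideal glass of hard spheres displaying
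a jamming transition. {\em J. Stat. Mech.}, P03002, 2011.

\bibitem{PZ} G.~Parisi and F.~Zamponi. Mean-field theory of hard sphere
glasses and jamming. {\em Rev. Mod. Phys.} 82, 2010.

\bibitem{Serfling} R.~J. Serfling. {\em Approximation Theorems of
Mathematical Statistics}. Wiley, 1980.

\bibitem{Sidak} Z.~\v Sid\'ak. Rectangular confidence regions for the means
of multivariate normal distributions. {\em J. Amer. Statist. Assoc.} 62,
1967.

\bibitem{Sly} A.~Sly. Reconstruction of random colourings. {\em Comm. Math.
Phys.} 288, 2009.

\end{thebibliography}

\end{document}
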